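\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{punto}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}^1}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\Pic}{\mathbf{Pic}}
\newcommand{\Ker}{\mathbf{Ker}}
\newcommand{\Aut}{\mathbf{Aut}}
\newcommand{\uAut}{\underline{\mathbf{Aut}}}

\begin{document}

\title[Invertible objects and Amitsur cocycles]{Invertible objects
associated with Amitsur cocycles. Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symmetric monoidal categories, Comonadicity, Amitsur cohomology,
Picard group}

\begin{abstract}
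We give a short proof of a theorem of G\'omez-Torrecillas and Mesablishvili,
which identifies the relative Picard group of a comonadic morphism of
commutative algebras in a symmetric monoidal category with its first Amitsur
cohomology group. The argument uses the definition of comonadicity and the
multiplicativity of one equation, and its core requires no limits or colimits.
The five-term exact sequence and the version for cocommutative coalgebras are
obtained along the way.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

We give a direct proof of the following result of G\'omez-Torrecillas and
Mesablishvili \cite[Theorem 4.12]{GM2}. Let $\iota:A\to B$ be a morphism of
commutative algebras in a symmetric monoidal category with reflexive
coequalizers that are preserved by the tensor product. If $B\ot_A-$ is
comonadic, then there is a natural isomorphism of groups
\[
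\HH(\iota,\uAut_A)\simeq\Ker(\Pic^c(\iota))
\]
(Theorem \ref{main}). The case of a faithfully flat extension of commutative
rings is classical \cite[Corollary 4.6]{CR}. The finite limits and image
factorizations assumed in \cite{GM2} will not be needed.

The proof rests on the equation
\[
1\ot p=u\,(p\ot 1),
\]
where $u$ is a cocycle and $p:P\to B$ is a morphism of $A$-modules inducing an
isomorphism $B\ot_AP\simeq B$. By comonadicity, the equation has a solution for
each $u$, and $P$ is unique up to isomorphism. The product in $B$ of a solution
for $u$ and a solution for $v$ is a solution for $uv$. Hence $u\mapsto[P]$ is a
homomorphism, and $P$ is invertible because $u$ is. The kernel and the image of
this homomorphism are then read off. The whole argument is contained in Lemma
\ref{dictionary} and Theorem \ref{core}.

The proof in \cite{GM2} goes through exact sequences attached to an adjunction
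in a bicategory, a bicategorical version \cite{GM1} of Masuoka's theorem
\cite{Ma}, the B\'enabou--Roubaud--Beck theorem, and Grothendieck's description
of descent data by cocycles. We use none of these.

Our ingredients come from the case of rings. There, the module
$\{b\in B: 1\ot b=u(b\ot1)\}$ is the classical one attached to $u$ (see
\cite{CR,KO}), and the multiplication of such submodules underlies
\cite{Ma,GM1,GM2}; see also \cite[Section 3]{CG}. Lemma \ref{dictionary} is a
form of the correspondence between coactions and grouplike elements
\cite[Lemma 5.1]{Br1}, combined with the usual way of inverting a normalized
cocycle. The classification of twisted forms by coactions, as a bijection of
pointed sets, is in \cite[Section 2]{Br2} and, for comonads, in \cite{Me}.

The closest argument known to us is that of Caenepeel and Gu\'ed\'enon for
Hopf--Galois extensions of commutative rings \cite[Proposition 2.1 and
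Corollary 2.4]{CG}. It makes the category of descent data monoidal, computes
with its Picard group, and uses that the descent equivalence is monoidal.
Working with the morphisms $p$ removes these steps. We construct no tensor
product of descent data and no monoidal structure on the comparison functor,
and we never need $p$ to be a monomorphism. For this reason Theorem \ref{core}
holds in an arbitrary symmetric monoidal category, where tensor products over
$B$ need not exist.

The last section translates Theorem \ref{core} into the language of
\cite{GM2}, checks naturality, and records the dual statement. The standard
constructions that occur in these statements are recalled in the Appendix.

\section{Preliminaries}

In this section and the next, $\C=(\C,\ot,I)$ is any symmetric monoidal
category, with symmetry $\tau$, and $B=(B,m,e)$ is a commutative algebra in
$\C$. We suppress the associativity and unit constraints, and refer to
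\cite{ML} for categorical terminology. Composition is always written $\circ$.

\begin{punto}\label{products}{\bf Products of morphisms.}
Let $S$ be a commutative algebra in $\C$. For $x:X\to S$ and $y:Y\to S$, put
\[
xy=m_S\circ(x\ot y):X\ot Y\to S.
\]
This product is associative, has unit $1=e_S$, and is preserved by composition
with algebra morphisms $S\to S'$. An \emph{element} of $S$ is a morphism
$s:I\to S$. Since $S$ is commutative and $\tau$ is natural, elements are
central: $sx=xs$ for all $x:X\to S$. We write $U(S)$ for the abelian group of
invertible elements.
\end{punto}

\begin{punto}\label{triv}{\bf Trivializations.}
Restriction along $e\ot P$ is a bijection from the $B$-linear morphisms
$B\ot P\to M$ to the morphisms $P\to M$ of $\C$. The $B$-linear extension of
$p:P\to B$ is
\[
\ol p=m\circ(B\ot p):B\ot P\to B,
\]
and we call $p$ a \emph{trivialization} of $P$ if $\ol p$ is an isomorphism.
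For $q:Q\to B$, the associativity of $m$ gives
\[
\ol{pq}=\ol q\circ(\ol p\ot Q).
\]
So \emph{a product of trivializations is a trivialization}. Taking $P=Q=I$, we
also see that $t\mapsto\ol t$ identifies the commutative monoid of elements of
$B$ with the monoid of $B$-linear endomorphisms of $B$. So \emph{the
trivializations of $I$ are the elements of $U(B)$}.
\end{punto}

\begin{punto}\label{cocycles}{\bf Cocycles.}
The tensor powers of $B$ are commutative algebras, and the morphisms between
them built from $e$, $m$ and $\tau$ are algebra morphisms. For $p:P\to B$ and
$u:I\to B\ot B$, put
\begin{gather*}
p_1=p\ot e,\qquad p_2=e\ot p,\\
u_{12}=u\ot e,\qquad u_{13}=(B\ot e\ot B)\circ u,\qquad u_{23}=e\ot u.
\end{gather*}
Each of these operations is composition with an algebra morphism, and so
preserves products. The group of Amitsur $1$-cocycles is
\[
\Z(B)=\{u\in U(B\ot B): u_{13}=u_{12}u_{23}\},
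\]
and $\HH(B)$ is the cokernel of $d:U(B)\to\Z(B)$, $d(t)=t_1^{-1}t_2$.
\end{punto}

\begin{punto}{\bf Comonadicity.}
The free module functor $B\ot-:\C\to{}_B\C$ and its right adjoint generate a
comonad $G$ on the category ${}_B\C$ of left $B$-modules. Here $G(M)$ is the
free module $B\ot M$, the counit is the action on $M$, and the comultiplication
is $B\ot e\ot M$. By definition, $B\ot-$ is \emph{comonadic} if the comparison
functor
\[
K:\C\to({}_B\C)^G,\qquad K(P)=(B\ot P,\;B\ot e\ot P),
\]
to the category of $G$-coalgebras is an equivalence.
\end{punto}

\section{The invertible object associated to a cocycle}

By \ref{triv}, each $B$-linear morphism $B\to G(B)$ is of the form
\[
\theta_u=(m\ot B)\circ(B\ot u)
\]
for a unique element $u=\theta_u\circ e$ of $B\ot B$.

\begin{lemma}\label{dictionary}
The pair $(B,\theta_u)$ is a $G$-coalgebra if and only if $u\in\Z(B)$. In that
case, for $p:P\to B$, the morphism $\ol p$ is a morphism of coalgebras
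$K(P)\to(B,\theta_u)$ if and only if $p_2=up_1$.
\end{lemma}

\begin{proof}
The unit law for $m$ gives
\begin{gather*}
\theta_u\circ p=(m\ot B)\circ(p\ot u)=p_1u=up_1,\\
(B\ot\theta_u)\circ u=(B\ot m\ot B)\circ(u\ot u)=u_{12}u_{23}.
\end{gather*}
The two coalgebra axioms and the condition on $\ol p$ are equations between
$B$-linear morphisms out of free modules. Restricting them along $e$, $e$ and
$e\ot P$ respectively, we get
\begin{align*}
m\circ\theta_u=\mathrm{id}_B&\iff m\circ u=1,\\
(B\ot e\ot B)\circ\theta_u=(B\ot\theta_u)\circ\theta_u
  &\iff u_{13}=u_{12}u_{23},\\
(B\ot\ol p)\circ(B\ot e\ot P)=\theta_u\circ\ol p&\iff p_2=up_1.
\end{align*}
It remains to see that, when $u_{13}=u_{12}u_{23}$, the element $u$ is
invertible if and only if $m\circ u=1$. Apply to this equation the algebra
morphism $(m\ot B)\circ(B\ot\tau)$, which for rings is
$a\ot b\ot c\mapsto ac\ot b$. The result is
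\[
(m\circ u)_1=u\,(\tau\circ u).
\]
So $u$ is invertible if $m\circ u=1$. Applying $m$ to the last display shows
that $m\circ u$ is idempotent. If $u$ is invertible, then so is this
idempotent, and therefore $m\circ u=1$.
\end{proof}

Let $\Pic(B/I)$ be the collection of isomorphism classes of all objects $P$ of
$\C$ such that $B\ot P\simeq B$ as $B$-modules. We do not assume that these
objects are invertible.

\begin{theorem}\label{core}
Suppose that $B\ot-:\C\to{}_B\C$ is comonadic. Then $\Pic(B/I)$ is a group
under $\ot$, and there is an exact sequence of abelian groups
\[
1\longrightarrow U(I)\xrightarrow{U(e)}U(B)\xrightarrow{\ d\ }\Z(B)
\xrightarrow{\ \pi\ }\Pic(B/I)\longrightarrow1,
\]
in which $\pi$ is characterized by
\begin{equation}\label{key}
\pi(u)=[P]\iff P\text{ has a trivialization }p\text{ with }p_2=up_1.
\end{equation}
In particular, $\pi$ induces an isomorphism $\HH(B)\simeq\Pic(B/I)$.
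\end{theorem}

\begin{proof}
Let $u\in\Z(B)$. Since $K$ is an equivalence, there is an object $P$, unique up
to isomorphism, with $K(P)\simeq(B,\theta_u)$. Put $\pi(u)=[P]$. Then
\eqref{key} holds by Lemma \ref{dictionary}.

The map $\pi$ is surjective. Indeed, a module isomorphism $B\ot P\simeq B$
carries the coalgebra structure of $K(P)$ to one on $B$, and by the lemma the
latter is $\theta_u$ for a cocycle $u$.

The map $\pi$ is multiplicative. If $p:P\to B$ and $q:Q\to B$ are
trivializations with $p_2=up_1$ and $q_2=vq_1$, then $pq$ is a trivialization
of $P\ot Q$, and
\[
(pq)_2=p_2q_2=up_1\,vq_1=uv\,(pq)_1 .
\]
Hence $\pi(uv)=[P\ot Q]$.

By \eqref{key} and \ref{triv}, $\pi(u)=[I]$ if and only if $t_2=ut_1$ for some
$t\in U(B)$, that is, if and only if $u$ lies in the image of $d$. Thus
$\Pic(B/I)$, being the image of a group under a multiplicative map, is a group
with identity $\pi(1)=[I]$, and $\HH(B)\simeq\Pic(B/I)$.

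Finally, $K(I)=(B,\theta_1)$, so by the lemma the automorphisms of $K(I)$ are
the $\ol t$ with $t\in\Ker(d)$. The fully faithful functor $K$ maps
$U(I)=\Aut_\C(I)$ bijectively onto them, and $K(s)=\ol{e\circ s}$. This is
exactness at $U(I)$ and at $U(B)$.
\end{proof}

\section{Applications}

\subsection{Morphisms of commutative algebras}

The notation in the next statement is recalled in the Appendix.

\begin{theorem}\label{main}
Let $\V$ be a symmetric monoidal category with reflexive coequalizers that are
preserved by the tensor product. Let $\iota:A\to B$ be a morphism of
commutative $\V$-algebras for which $B\ot_A-:{}_A\V\to{}_B\V$ is comonadic.
Then there is an isomorphism of groups
\[
\HH(\iota,\uAut_A)\simeq\Ker(\Pic^c(\iota)),
\]
natural in $\iota$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{core} to the algebra $B$ in $\C=({}_A\V,\ot_A,A)$. We
identify the two groups, and then check naturality.

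The kernel of $\Pic^c(\iota)$ consists of those classes in $\Pic(B/A)$ that are
invertible as bimodules. As $\Pic(B/A)$ is a group under $\ot_A$ with identity
$[A]$, all of its classes are. So $\Ker(\Pic^c(\iota))=\Pic(B/A)$.

For a morphism $g:S\to S'$ of commutative algebras in $\C$ and a morphism
$p:P\to S$ of $\C$, we have
\begin{equation}\label{basechange}
S'\ot_S\ol p=\ol{g\circ p}:S'\ot_AP\to S',
\end{equation}
because both sides are $S'$-linear and restrict to $g\circ p$ on $P$. For
$P=A$, this says that the isomorphism $U(S)\simeq\Aut_{{}_S\V}(S)$ of
\ref{triv} is natural in $S$. So $U\simeq\uAut_A$, and
$\HH(B)\simeq\HH(\iota,\uAut_A)$.

Now let $\iota':A'\to B'$ also satisfy the hypothesis, and let $f:A\to A'$ and
$g:B\to B'$ be algebra morphisms with $g\circ\iota=\iota'\circ f$. Write
$h:B\ot_AB\to B'\ot_{A'}B'$ for the induced algebra morphism. Given a cocycle
$u$ and a trivialization $p:P\to B$ with $p_2=up_1$, let $p':A'\ot_AP\to B'$ be
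the $A'$-linear extension of $g\circ p$. Its $B'$-linear extension is
$\ol{g\circ p}$, which is invertible by \eqref{basechange}. Moreover
$p'_2=(h\circ u)\,p'_1$, since both sides are $A'$-linear and restrict on $P$
to $h\circ p_2=h\circ(up_1)$. By \eqref{key}, $\pi(h\circ u)=[A'\ot_AP]$, as
required.
\end{proof}

\begin{remark}
With these identifications, Theorem \ref{core} gives the exact sequence
\[
1\to\Aut_{{}_A\V}(A)\to\Aut_{{}_B\V}(B)\to\Z(B)\to\Pic^c(A)\to\Pic^c(B).
\]
Its middle term is the automorphism group of the $B$-coring $B\ot_AB$. Indeed,
a bimodule endomorphism of $B\ot_AB$ is multiplication by an element $u$.
Evaluating at $1$ shows that it preserves the counit and the comultiplication
exactly when $m\circ u=1$ and $u_{13}=u_{12}u_{23}$. By the proof of Lemma
\ref{dictionary}, this means that $u\in\Z(B)$. For $A=I$ we thus recover
\cite[Theorem 4.7]{GM2}.
\end{remark}

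\subsection{Morphisms of cocommutative coalgebras}

For a cocommutative $\V$-coalgebra $C$, let $\V^C$ be its category of comodules
and $\square_C$ the cotensor product. The functors $\Pic^c$ and $\uAut_C$ are
those of $C$ regarded as a commutative algebra in $\V^{\mathrm{op}}$.

\begin{corollary}
Let $\V$ be a symmetric monoidal category with coreflexive equalizers that are
preserved by the tensor product. Let $\phi:D\to C$ be a morphism of
cocommutative $\V$-coalgebras for which $-\,\square_CD:\V^C\to\V^D$ is monadic.
Then there is a natural isomorphism
$\HH(\phi,\uAut_C)\simeq\Ker(\Pic^c(\phi))$.
\end{corollary}

\begin{proof}
The change-of-base functor of $\phi$ in $\V^{\mathrm{op}}$ is the opposite of
$-\,\square_CD$, hence comonadic. Apply Theorem \ref{main} to
$\V^{\mathrm{op}}$.
\end{proof}

In particular, $\HH(\phi,\uAut_C)$ vanishes whenever $\Pic^c(C)$ does. This is
the implication from which Hilbert's theorem 90 for coalgebras over a field is
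obtained in \cite[Theorem 4.17]{GM2}.

\appendix

\section{Standard constructions}

Let $\V$ be as in Theorem \ref{main}, and let $\iota:A\to B$ be a morphism of
commutative $\V$-algebras.

\subsection{Modules}
The category ${}_A\V$ of $A$-modules is symmetric monoidal, with unit $A$ and
with $M\ot_AN$ the coequalizer of the two action morphisms
$M\ot A\ot N\rightrightarrows M\ot N$. Its commutative algebras are the
commutative $\V$-algebras under $A$, and $\ot_A$ is their coproduct. A
$B$-action on an object $M$ of $\V$ restricts to an $A$-action and factors
uniquely through $B\ot_AM$. This identifies ${}_B\V$ with ${}_B({}_A\V)$, and
the change-of-base functor $B\ot_A-$ with the free module functor. Change of
base is left adjoint to restriction of scalars, and is therefore transitive up
to canonical isomorphism.

\subsection{Picard groups}
Through the symmetry, $A$-modules are the same as $(A,A)$-bimodules whose two
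actions agree. The group $\Pic^c(A)$ consists of the isomorphism classes of
those that are invertible as bimodules, with product $\ot_A$. The homomorphism
$\Pic^c(\iota):\Pic^c(A)\to\Pic^c(B)$ sends $[P]$ to $[B\ot_AP]$.

\subsection{Amitsur cohomology}
The functor $\uAut_A$, written $\uAut_A^{\mathfrak{Alg}}$ in \cite{GM2}, sends
a commutative algebra $S$ under $A$ to the group of $S$-linear automorphisms of
$S\ot_AA\simeq S$. It acts on morphisms by change of base. The group
$\HH(\iota,\uAut_A)$ is formed from $B$, $B\ot_AB$ and $B\ot_AB\ot_AB$ as in
\ref{cocycles}, with $\uAut_A$ in place of $U$.

\end{document}
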